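\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=2.5cm,right=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lem}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}
\newtheorem{prop}[para]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[para]{Definition}
\newtheorem{example}[para]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Zl}{\bbZ_\ell}
\newcommand{\Ql}{\bbQ_\ell}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
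\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ZL}{\mathrm{ZL}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\title[N\'eron--Severi groups over finitely generated fields]{N\'eron--Severi groups of singular and open schemes over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(X\) be a separated scheme of finite type over a finitely generated field \(k\) of characteristic \(p\ge0\), seminormal if \(p=0\). For \(\ell\ne p\) we show that \(\NS(\ol X)\otimes\Zl\) is the group of Zariski-locally trivial classes of weight zero in \(\rH^2(\ol X,\Zl(1))\). Shuddhodan and Srinivas proved this for \(X\) proper and reduced and \(k\) finite. If \(p>0\), vanishing on a single dense open set suffices. The description of algebraic classes persists in flat cohomology for \(\ell=p\) when \(k\) is finite, and fails for every infinite \(k\). We also remove properness from the Lefschetz \((1,1)\) theorem of Barbieri-Viale, Rosenschon and Srinivas for seminormal complex varieties.
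\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Chern class of a line bundle on a complex variety \(X\) obeys two constraints. It lies in the step \(F^1\) of the Hodge filtration, and it is \emph{Zariski-locally trivial}, meaning that it is zero on each member of some Zariski-open cover. If \(X\) is smooth and projective, either constraint characterises the classes of line bundles. If \(X\) is singular, neither does \cite{BVS}. The two together do so for normal projective \(X\), by Biswas and Srinivas \cite{BiS}, and for proper seminormal \(X\), by Barbieri-Viale, Rosenschon and Srinivas \cite{BRS}. Shuddhodan and Srinivas \cite{SS} recently obtained an \(\ell\)-adic version for proper reduced schemes over a finite field, with \(\ell\) different from the characteristic and with a weight condition in place of \(F^1\).

We extend their theorem to schemes that need not be proper, over all finitely generated fields. Let \(k\) be finitely generated over its prime field, of characteristic \(p\geq0\). Write \(\ol X\) for the base change of a \(k\)-scheme \(X\) to an algebraic closure, and use flat cohomology when \(\ell=p\). We say that \(\alpha\in\rH^2(\ol X,\Zl(1))\) has \emph{weight zero} if its Galois translates span, in \(\rH^2(\ol X,\Ql(1))\), a finite-dimensional representation which is pure of weight zero. Tate classes have weight zero, and in the setting of \cite{SS} this is the condition imposed there. Let \(\rH^2_{\ZL}\subseteq \rH^2\) denote the Zariski-locally trivial classes.

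\begin{mainthm}
Let \(X\) be a separated \(k\)-scheme of finite type, seminormal if \(p=0\). Let \(\ell\) be a prime, and if \(\ell=p\) assume that \(k\) is finite.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The image of \(c_1\colon\Pic(\ol X)\otimes\Zl\to\rH^2(\ol X,\Zl(1))\) is the group of Zariski-locally trivial classes of weight zero. For \(\ell\ne p\) this gives an isomorphism
\[
 \NS(\ol X)\otimes\Zl\xrightarrow{\ \sim\ }
 \bigl\{\alpha\in\rH^2_{\ZL}(\ol X,\Zl(1)):\alpha\text{ has weight zero}\bigr\},
\]
and for \(\ell=p\) it gives one after inverting \(p\) on both sides.
\item If \(p>0\), every class of weight zero which vanishes on a dense open subset of \(\ol X\) lies in the image of \(c_1\).
\end{enumerate}
\end{mainthm}

Over finite fields this removes properness and reducedness from \cite{SS}, allows \(\ell=p\), and replaces the open cover by one dense open set. (Under the hypotheses of \cite{SS}, the last refinement can also be extracted from \S8 of that paper.) For \(p>0\) we also prove a version with coefficients \(\mu_n\), uniform in \(n\), and a substitute for the excluded case in which \(\ell=p\) and \(k\) is infinite (Corollary~\ref{cor:finite-coefficients}). The method applies over \(\bbC\) as well. Theorem~\ref{thm:complex} shows that
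\[
 c_1(\Pic X)=F^1\cap\rH^2_{\ZL}(X^{\an},\bbZ(1))
\]
for every seminormal complex variety \(X\), proper or not.

\medskip
\emph{Strategy of the proof.} The argument of \cite{SS} uses that Frobenius modules split according to weight and that the \(\ol\bbF_p\)-points of an algebraic group are torsion. Both facts fail over infinite fields. We work instead with the obstruction to algebraicity, which lies in the Tate module of the Brauer group. As in \cite{BRS,SS}, we pass to a smooth hypercover. There the generically trivial Brauer classes are built from finitely generated groups and from quotients \(G(k^s)/L\), where \(G\) is a torus or an abelian variety and \(L\) is finitely generated. The Tate module of such a quotient can have a quotient of weight zero, but by the Mordell--Weil theorem it has no subrepresentation of weight zero (\S\ref{sec:simplicial}). The pairs \([L\to G]\) are the counterparts of the \(1\)-motives used over \(\bbC\) in \cite{BRSa,BRS}. Related finiteness results over finitely generated fields appear in \cite{GJRW} for Picard groups and in \cite[\S2.2]{Qin} for Brauer groups of smooth open varieties.

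Two descent results bring us back to \(X\). In characteristic \(p\), line bundles descend along a proper hypercover up to a \emph{bounded} power of \(p\) (\S\ref{sec:char-p}). This is a uniform version of the descent theorem of Bhatt and Scholze \cite{BhS} used in \cite{SS}, and the bound is what gives access to \(\ell=p\). In characteristic zero line bundles need not descend, even rationally. We show that those on the hypercover form a finitely generated group modulo those that descend (\S\ref{sec:char-0}). For proper \(X\) this is in \cite{BRS}. We need it on the members of an open cover, and obtain it from flat line bundles.

\medskip
\emph{Necessity of the hypotheses.} The weight condition and the vanishing condition are both needed already over finite fields \cite[\S1]{SS}. The other restrictions are needed too (Examples~\ref{ex:double} and~\ref{ex:seminormal}). For \(\ell=p\), the theorem fails for a projective surface over every infinite \(k\). For \(p=0\), part (i) fails without seminormality, and part (ii) fails for a seminormal projective surface.

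\medskip
\emph{Relation to the Tate conjecture.} By part (ii), in positive characteristic the algebraicity of a Tate class can be tested on a dense open set. So the Tate conjecture for divisors on smooth projective varieties implies it for all separated schemes of finite type, and only an alteration of each irreducible component is involved (Proposition~\ref{prop:tate}). The implication was known for smooth open varieties \cite[\S3]{Kahn}, following Jannsen \cite{Jannsen}, and for proper reduced schemes over finite fields \cite[Proposition~8.10]{SS}.

\section{Setup and Preliminaries}

\begin{para}[Conventions]
The field \(k\) is finitely generated of characteristic \(p\ge0\), with separable and algebraic closures \(k^s\subseteq\ol k\), and \(G_k=\Gal(k^s/k)=\Aut(\ol k/k)\). A prime \(\ell\) is \emph{admissible} if \(\ell\ne p\) or \(k\) is finite. For a field \(K\), a \(K\)-scheme is understood to be separated and of finite type. For a \(k\)-scheme \(X\) put \(X^s=X_{k^s}\) and \(\ol X=X_{\ol k}\).

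Cohomology of schemes is \'etale unless indicated otherwise. For a scheme or simplicial scheme \(T\) we write \(\Pic(T)=\rH^1(T,\Gm)\) and \(\Br(T)=\rH^2(T,\Gm)\). The latter need not be torsion. A cohomology class is \emph{generically trivial} if it vanishes on a dense open set. Zariski-locally trivial classes are generically trivial, as one sees by choosing small disjoint neighbourhoods of the generic points.
\end{para}

\begin{para}[The Kummer sequence]\label{para:kummer}
For an abelian group \(M\), put \(M^\wedge=\varprojlim M/\ell^n\), \(T_\ell M=\varprojlim M[\ell^n]\) and \(V_\ell M=(T_\ell M)[1/\ell]\). The group \(T_\ell M\) is torsion-free. Put \(\rH^2(T,\Zl(1))=\varprojlim\rH^2_{\fppf}(T,\mu_{\ell^n})\), and define \(\rH^2(T,\Ql(1))\) by inverting \(\ell\). The Kummer sequences give an exact sequence
\begin{equation}\label{eq:kummer}
 0\to\Pic(T)^\wedge\to\rH^2(T,\Zl(1))\to T_\ell\Br(T)\to0 .
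\end{equation}
A class on \(\ol X\) is \emph{algebraic} if it lies in the image of \(\Pic(\ol X)\otimes\Zl\).

If \(p>0\), the universal homeomorphism \(\ol X\to X^s\) identifies the \'etale sites and the sheaves \(\Gm[1/p]\). Thus \(T_\ell\Br(X^s)=T_\ell\Br(\ol X)\) for all admissible \(\ell\), compatibly with restriction to open subsets.
\end{para}

\begin{para}[N\'eron--Severi group]\label{para:NS}
Let \(T\) be a scheme of finite type over an algebraically closed field \(K\). Let \(\Pic^0(T)\) be generated by the classes \(\cL_s\otimes\cL_{s'}^{-1}\), where \(S\) is an integral \(K\)-scheme, \(\cL\in\Pic(T\times S)\) and \(s,s'\in S(K)\). Put \(\NS(T)=\Pic(T)/\Pic^0(T)\). For proper \(T\) this is the component group of the Picard scheme. We use two standard facts.
\begin{enumerate}[(a)]
\item If \(n\) is invertible in \(K\), then \(\Pic^0(T)\subseteq n\Pic(T)\). Indeed, by the K\"unneth formula the class of \(\cL_s\) in \(\rH^2(T,\mu_n)\) does not depend on \(s\).
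\item If \(K'/K\) is an algebraically closed extension, then \(\NS(T)\to\NS(T_{K'})\) is injective, by spreading out and specialising. Moreover \(\Aut(K'/K)\) acts trivially on \(\NS(T_{K'})\). Indeed, every line bundle on \(T_{K'}\) is of the form \(\cL_s\), with \(S\) and \(\cL\) defined over \(K\) and \(s\in S(K')\), and its conjugate by \(\sigma\) is \(\cL_{\sigma s}\).
\end{enumerate}
\end{para}

\begin{para}[Weights]\label{para:weights}
A finite-dimensional \(\Ql\)-representation of \(G_k\) is \emph{pure of weight \(w\)} if it factors through \(\pi_1(S)\), for a normal integral scheme \(S\) of finite type over \(\bbZ\) with function field \(k\), in such a way that the eigenvalues of geometric Frobenius at each closed point \(s\) are \(|\kappa(s)|\)-Weil numbers of weight \(w\). Purity passes to subquotients and is preserved by finite extension of \(k\). A nonzero pure representation has only one weight.

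A representation with open kernel is pure of weight zero. Hence a \emph{Tate class}, that is, a class fixed rationally by an open subgroup of \(G_k\), has weight zero. For admissible \(\ell\), the representation \(V_\ell(k^{s\times})\) is pure of weight \(-2\), and \(V_\ell A(k^s)\) is pure of weight \(-1\) for every abelian variety \(A/k\), by Weil's theorem. If \(\ell=p\), the first is zero, and on the second the arithmetic Frobenius is annihilated by the characteristic polynomial of the Frobenius endomorphism of \(A\).
\end{para}

Call an abelian group \(F\) \emph{small} if \(nF\) is finitely generated for some \(n\ge1\). Equivalently, \(F\) is the direct sum of some \(\bbZ^r\) and a group of finite exponent. Small groups are closed under subgroups, quotients and extensions. The \emph{rank} of an abelian group \(F\) is \(\dim_\bbQ F\otimes\bbQ\).

\begin{defn}[Mordell--Weil module]
A discrete \(G_k\)-module \(M\) is \emph{Mordell--Weil} if the following hold.
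\begin{enumerate}[label=(M\arabic*)]
\item For every open subgroup \(H\subseteq G_k\), each subgroup of finite rank in \(M^H\) is small.
\item For admissible \(\ell\), the space \(V_\ell M\) is finite-dimensional, and each of its irreducible subquotients either has open kernel or is pure of negative weight.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:MW}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Small discrete modules, the module \(k^{s\times}\), and the modules \(A(k^s)\) for abelian varieties \(A/k\) are Mordell--Weil.
\item Among discrete modules, the Mordell--Weil modules are closed under submodules, extensions, and quotients by small submodules.
\item If \(M\) is Mordell--Weil, then \((M^{G_k})_{\tors}\) has finite exponent. For admissible \(\ell\), no nonzero subrepresentation of \(V_\ell M\) is pure of weight zero.
\end{enumerate}
\end{lem}

\begin{proof}
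(i) The case of small modules is clear, and (M2) for the others is (\ref{para:weights}). Let \(k'\) be a finitely generated field. The group \(A(k')\) is finitely generated by the Mordell--Weil--Lang--N\'eron theorem, and so is the group of units of a normal model \(S\) of \(k'\) of finite type over \(\bbZ\) \cite[Chapter~6 and Chapter~2, \S7]{Lang}. Since \(k'^\times/\cO(S)^\times\) embeds in the free group of Weil divisors on \(S\), the group \(k'^\times\) is the direct sum of a free group and a finite group. This gives (M1).

(ii) The assertions on submodules and extensions follow from the left exactness of \((-)^H\) and \(V_\ell\). Let \(F\subseteq M\) be a small submodule. If \(nF=0\), multiplication by \(n\) defines a map \(M/F\to M\) whose kernel is killed by \(n\), so \(M/F\) is Mordell--Weil. Dividing first by \(F_{\tors}\), we may therefore assume that \(F\cong\bbZ^r\). It suffices to check (M1) for those \(H\) which act trivially on \(F\). Then \(\rH^1(H,F)=0\), so \((M/F)^H=M^H/F\), and a subgroup of finite rank has preimage of finite rank in \(M^H\). Condition (M2) follows from the exact sequence \(0\to V_\ell M\to V_\ell(M/F)\to F\otimes\Ql\).

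(iii) For every open \(H\), the group \((M^H)_{\tors}\) has rank zero. It is thus small, hence of finite exponent, and so \((V_\ell M)^H=V_\ell(M^H)=0\). By (M2), an irreducible subrepresentation of weight zero would be fixed by some open \(H\).
\end{proof}

\begin{para}[Good hypercovers]\label{para:good}
Let \(X\) be a \(K\)-scheme. A \emph{good hypercover} of \(X\) is a proper hypercover \(\pi\colon X_\bullet\to X\), together with a morphism \(j\colon X_\bullet\to Y_\bullet\) of simplicial \(K\)-schemes, such that:
\begin{enumerate}[(a)]
\item each \(Y_a\) is proper, and each \(j_a\) is a schematically dense open immersion;
\item for \(a\le2\), the scheme \(Y_a\) is smooth and projective, each of its components has a rational point, and \(A_a=(\Pic^0_{Y_a/K})_{\red}\) is an abelian variety;
\item each component of \(X_0\) dominates an irreducible component of \(X\);
\item if \(\operatorname{char}K=0\), all \(Y_a\) are smooth and \(Y_a\setminus X_a\) is a divisor with normal crossings.
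\end{enumerate}
These conditions are stable under field extension. We ask for smoothness only in low degrees in (b) because \(K\) may be imperfect.

A good hypercover exists after a finite extension of \(K\). Choose a proper \(K\)-scheme \(P\) containing \(X\) as a dense open subscheme. Over \(\ol K\), alterations \cite[Theorem~4.1]{dJ} and the inductive construction of \cite[\S6.2]{Del} give a \(2\)-truncated proper hypercover of \(P\) with smooth projective terms, whose term of degree zero is a disjoint union of alterations of the irreducible components. It is defined over a finite extension, over which we may assume that its terms have the properties in (b). Let \(P_\bullet\) be its coskeleton over \(P\). Put \(X_\bullet=P_\bullet\times_PX\), and let \(Y_a\) be the schematic closure of \(X_a\) in \(P_a\). In characteristic zero, use resolution of singularities in every degree instead.
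\end{para}

\section{Main Result}

In this section \(X\) is a \(k\)-scheme, seminormal if \(p=0\). The next two theorems control the outer terms of \eqref{eq:kummer}. Their proofs are completed in \S\ref{sec:proof}.

\begin{thm}\label{thm:pic}
For every prime \(\ell\), the map \(\Pic(\ol X)\otimes\Zl\to\Pic(\ol X)^\wedge\) is surjective. There is a natural surjection \(\Pic(\ol X)^\wedge\to\NS(\ol X)\otimes\Zl\), which is bijective if \(\ell\ne p\) and has kernel of finite exponent if \(\ell=p\).
\end{thm}

Define a \(G_k\)-submodule \(B\subseteq\Br(X^s)\) as follows. If \(p>0\), it consists of all generically trivial classes. If \(p=0\), fix a finite open cover \(\{U_i\}\) of \(X\), and let \(B\) consist of the classes which vanish on every \(U_i^s\).

\begin{thm}\label{thm:brauer}
The torsion subgroup of \(B^{G_k}\) has finite exponent. For admissible \(\ell\), no nonzero subrepresentation of \(V_\ell B\) is pure of weight zero.
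\end{thm}

The Main Theorem is the combination of Theorem~\ref{thm:pic} with the following corollary.

\begin{cor}\label{cor:main}
Let \(\ell\) be admissible and let \(\alpha\in\rH^2(\ol X,\Zl(1))\). The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\alpha\) is algebraic;
\item \(\alpha\) is a Zariski-locally trivial Tate class;
\item \(\alpha\) is Zariski-locally trivial and has weight zero.
\end{enumerate}
If \(p>0\), they are also equivalent to:
\begin{enumerate}[label=\textup{(\alph*)},start=4]
\item \(\alpha\) is generically trivial and has weight zero.
\end{enumerate}
\end{cor}

\begin{proof}
Finitely many line bundles are defined over a common finite extension and are trivial on a common open cover, so (a) implies (b). The implications (b)\(\Rightarrow\)(c)\(\Rightarrow\)(d) are clear.

Assume (c) if \(p=0\), and (d) if \(p>0\). If \(p=0\), enlarge \(k\) so that \(\alpha\) vanishes on the members of a finite open cover defined over \(k\), and use this cover to define \(B\). In either case the image \(\beta\) of \(\alpha\) in \(T_\ell\Br(\ol X)=T_\ell\Br(X^s)\) lies in \(T_\ell B\). The representation generated by \(\beta\) is a quotient of the one generated by \(\alpha\), so it is pure of weight zero. By Theorem~\ref{thm:brauer} it is zero. As \(T_\ell B\) is torsion-free, \(\beta=0\). Thus \(\alpha\in\Pic(\ol X)^\wedge\), and \(\alpha\) is algebraic by Theorem~\ref{thm:pic}.
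\end{proof}

\begin{cor}\label{cor:finite-coefficients}
Assume \(p>0\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an integer \(N\ge1\) such that, for every \(n\ge1\) and every generically trivial \(\alpha\in\rH^2_{\fppf}(X^s,\mu_n)^{G_k}\), the class \(N\alpha\) comes from \(\Pic(X^s)\).
\item Let \(\ell\) be any prime, admissible or not. A class in \(\rH^2(\ol X,\Zl(1))\) is algebraic if and only if, for some finite extension \(k'/k\), it is the image of a generically trivial class in \(\rH^2(X_{k'^s},\Zl(1))^{G_{k'}}\).
\end{enumerate}
\end{cor}

\begin{proof}
For (i), use the Kummer sequence and let \(N\) be the exponent of \((B^{G_k})_{\tors}\). The condition in (ii) is clearly necessary. Conversely, Theorem~\ref{thm:brauer} over \(k'\) shows that a class as in (ii) maps to zero in \(T_\ell\Br(X_{k'^s})\). Its image on \(\ol X\) therefore lies in \(\Pic(\ol X)^\wedge\), and Theorem~\ref{thm:pic} applies.
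\end{proof}

\section{The simplicial case}\label{sec:simplicial}

Fix a \(k\)-scheme \(X\) with a good hypercover \(X_\bullet\subseteq Y_\bullet\). Let \(K\) be a field containing \(k\).

\begin{lem}\label{lem:boundary}
For \(i\le2\), the map \(\rH^i_{\Zar}(Y_{\bullet,K},\cO^\times)\to\rH^i_{\Zar}(X_{\bullet,K},\cO^\times)\) has finitely generated kernel and cokernel.
\end{lem}

\begin{proof}
Let \(C_a\) be the cone of \(R\Gamma_{\Zar}(Y_{a,K},\cO^\times)\to R\Gamma_{\Zar}(X_{a,K},\cO^\times)\). By schematic density it has no cohomology in negative degrees. On a smooth scheme, the sheaves of invertible rational functions and of divisors form a flasque resolution of \(\cO^\times\). So for \(a\le2\) the complex \(C_a\) is the group of divisors supported on \(Y_{a,K}\setminus X_{a,K}\), placed in degree zero. This group is finitely generated. The spectral sequence with \(E_1^{a,b}=\rH^b(C_a)\) shows that the cohomology of the total cone is finitely generated in degrees at most \(2\).
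\end{proof}

The proof uses only (\ref{para:good})(a) and the smoothness of \(Y_0,Y_1,Y_2\), and works over any base field.

\begin{para}[The spectral sequence of \(Y_\bullet\)]\label{para:SS}
Consider the spectral sequence, functorial in \(K\),
\[
 E_1^{a,b}=\rH^b_{\Zar}(Y_{a,K},\cO^\times)\Longrightarrow\rH^{a+b}_{\Zar}(Y_{\bullet,K},\cO^\times).
\]
Let \(a\le2\). Then \(E_1^{a,0}=\Lambda^a\otimes K^\times\), where \(\Lambda^a=\bbZ^{\pi_0(Y_a)}\). The group \(E_1^{a,1}=\Pic(Y_{a,K})\) contains \(A_a(K)\) with finitely generated quotient, and \(E_1^{a,b}=0\) for \(b\ge2\).

Put \(\Lambda=\coker(\Lambda^1\to\Lambda^2)\). Let \(A\) be the largest abelian subvariety in the kernel of the differential \(\partial\colon A_0\to A_1\). Then
\[
 E_2^{2,0}\subseteq\Lambda\otimes K^\times,\qquad A(K)\subseteq E_2^{0,1},
\]
and \(E_2^{0,1}/A(K)\) is finitely generated.
\end{para}

\begin{lem}\label{lem:d2}
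If \(K\) is separably closed, then \(d_2\colon E_2^{0,1}\to E_2^{2,0}\) maps \(A(K)\) into \(\Lambda_{\tors}\otimes K^\times\). In particular the image of \(d_2\) is small, and \(d_2\) kills \(A(K)\) if \(K\) is algebraically closed.
\end{lem}

\begin{proof}
Let \(x\in A(K)\) be defined over a finitely generated subfield \(k_1\) of \(K\) containing \(k\). By functoriality we may assume \(K=k_1^s\). Composing \(d_2\) with a linear form \(\Lambda\to\bbZ\) gives a \(G_{k_1}\)-equivariant homomorphism \(\phi\colon A(K)\to K^\times\). We must show that \(\phi(x)=1\).

Let \(\ell\ne p\). The map \(V_\ell\phi\) is zero by weights, so \(\phi\) kills the \(\ell\)-primary torsion. Choose \(y\in A(K)\) with \(\ell^ny=x\). Then \(\phi(\sigma y-y)=1\) for all \(\sigma\in G_{k_1}\), so \(\phi(y)\in k_1^\times\). Thus \(\phi(x)\) is an \(\ell^n\)-th power in \(k_1^\times\) for all \(n\) and all \(\ell\neq p\). Since \(k_1^\times\) is the direct sum of a free group and a finite group whose order is invertible in \(k\), we get \(\phi(x)=1\).
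\end{proof}

\begin{prop}\label{prop:simp-brauer}
The kernel of \(\Br(X^s_\bullet)\to\Br(X_0^s)\) is a Mordell--Weil module.
\end{prop}

\begin{proof}
All modules below are discrete, because their formation commutes with the filtered union of the finite separable extensions of \(k\). We use Lemma~\ref{lem:MW}(i),(ii) throughout.

Let \(\epsilon\) be the projection from the \'etale to the Zariski site of \(X^s_\bullet\). By Hilbert's Theorem~90 we have \(R^1\epsilon_*\Gm=0\), whence an exact sequence
\[
 0\to\rH^2_{\Zar}(X^s_\bullet,\cO^\times)\to\Br(X^s_\bullet)\to\rH^0(X_0^s,R^2\epsilon_*\Gm).
\]
So the kernel in question is a submodule of \(\rH^2_{\Zar}(X^s_\bullet,\cO^\times)\). By Lemma~\ref{lem:boundary} it suffices to show that \(\rH^2_{\Zar}(Y^s_\bullet,\cO^\times)\) is Mordell--Weil. From (\ref{para:SS}) with \(K=k^s\) we obtain an exact sequence
\[
 0\to E_2^{2,0}/\im d_2\to\rH^2_{\Zar}(Y^s_\bullet,\cO^\times)\to\coker\bigl(\Pic(Y_0^s)\to\Pic(Y_1^s)\bigr).
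\]
The left term is Mordell--Weil, since \(E_2^{2,0}\subseteq\Lambda\otimes k^{s\times}\) and \(\im d_2\) is small.

The map from \(A_1(k^s)/\partial(A_0(k^s))\) to the right term has finitely generated kernel and cokernel. Let \(A'\subseteq A_1\) be the abelian subvariety which is the image of \(\partial\). By Poincar\'e reducibility there is a homomorphism \(u\colon A'\to A_0\) such that \(\partial u\) is multiplication by some \(n\ge1\). Hence the kernel of
\[
 A_1(k^s)/\partial(A_0(k^s))\longrightarrow(A_1/A')(k^s)
\]
is killed by \(n\). The right term is therefore Mordell--Weil too.
\end{proof}

\begin{prop}\label{prop:simp-pic}
Let \(K\supseteq\ol k\) be algebraically closed and put \(\Gamma=\Aut(K/\ol k)\). Then \(\Pic(X_{\bullet,K})\) has a \(\Gamma\)-stable divisible subgroup \(D_K\) with finitely generated quotient. If \(K/\ol k\) has countably infinite transcendence degree, the \(\Gamma\)-coinvariants of \(D_K\) vanish.
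\end{prop}

\begin{proof}
By Lemma~\ref{lem:boundary} it suffices to prove this for \(Y_\bullet\) and take the image. Let \(P\subseteq\Pic(Y_{\bullet,K})\) be the preimage of \(A(K)\subseteq E_2^{0,1}\). The quotient by \(P\) is finitely generated, and Lemma~\ref{lem:d2} gives an exact sequence
\[
 0\to E_2^{1,0}\to P\to A(K)\to0.
\]
By universal coefficients, \(E_2^{1,0}\) contains \(T=\rH^1(\Lambda^\bullet)\otimes K^\times\cong(K^\times)^r\), with finite quotient \(\Tor(\Lambda,K^\times)\). Let \(m\ge1\) kill this quotient. Then \(mP\) contains \(T\), and \(mP/T\) is a \(\Gamma\)-equivariant quotient of \(A(K)\). So \(mP\) is divisible. It has finite index in \(P\), because \(T\) and \(A(K)\) are divisible. This is the required subgroup.

Coinvariants are right exact. It thus remains to show that those of \(G(K)\) vanish when \(G\) is \(\Gm\) or \(A\). Given \(g\in G(K)\), choose \(h\in G(K)\) generic over \(\ol k(g)\). Both \(h\) and \(g+h\) are generic over \(\ol k\), so they define two embeddings of \(\ol k(G)\) in \(K\). These are conjugate under some \(\sigma\in\Gamma\), and then \(g=\sigma h-h\).
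\end{proof}

\section{Bounded descent in characteristic \texorpdfstring{\(p\)}{p}}\label{sec:char-p}

In this section \(p>0\), and schemes are noetherian of characteristic \(p\). The combination of Frobenius with formal functions in the first lemma is in the spirit of \cite{Keel} and \cite[\S4]{BhS}. What we need from it is a single exponent.

\begin{lem}\label{lem:blowup}
Let \(T\) be affine, and let \(f\colon T'\to T\) be proper and an isomorphism outside a closed subscheme \(Z\). Put \(Z'=f^{-1}(Z)\). There is a power of \(p\) which, for every \'etale \(W\to T\), kills the kernel and cokernel on \(\rH^0\) and \(\rH^1\) of the map to the homotopy fibre product
\begin{equation}\label{eq:blowup}
 R\Gamma(W,\Gm)\longrightarrow R\Gamma(T'_W,\Gm)\times_{R\Gamma(Z'_W,\Gm)}R\Gamma(Z_W,\Gm).
\end{equation}
\end{lem}

\begin{proof}
\emph{The constant.} Let \(I\) be the ideal of \(Z\) and \(J=I\cO_{T'}\). Write \(\rH^i(\cG)=\rH^i(T',\cG)\). For coherent \(\cG\), the module \(\bigoplus_n\rH^i(J^n\cG)\) is finite over the Rees algebra \(\bigoplus_nI^n\) \cite[Tag~02O8]{Stacks}. If it is generated in degrees at most \(n_0\), then
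\begin{equation}\label{eq:rees}
 \im\bigl(\rH^i(J^{n+r}\cG)\to\rH^i(J^n\cG)\bigr)=I^r\rH^i(J^n\cG)\qquad(n\ge n_0,\ r\ge0).
\end{equation}
Take \(\cG=\cO_{T'}\). By finite generation, and since \(f\) is an isomorphism outside \(Z\), one power of \(I\) kills all the \(\rH^i(J^n)\) with \(i=1,2\), as well as the kernel and cokernel of \(\cO(T)\to\rH^0(\cO_{T'})\). By \eqref{eq:rees} and the Artin--Rees lemma there is a \(c\ge1\) such that:
\begin{enumerate}[(a)]
\item \(I^c\to\rH^0(\cO_{T'})\) is injective, and \(\rH^0(J^c)\) lies in the image of \(I\);
\item \(\rH^i(J^{n+c})\to\rH^i(J^n)\) is zero for \(i=1,2\) and all \(n\ge0\).
\end{enumerate}
It follows that:
\begin{enumerate}[(a),start=3]
\item \(\rH^1(J^m/J^{2m})\to\rH^1(J^{m-c}/J^{2m-c})\) is zero for \(m>c\).
\end{enumerate}
Indeed, the boundary in \(\rH^2(J^{2m})\) of a class in the source dies in \(\rH^2(J^{2m-c})\). So the image of the class in \(\rH^1(J^m/J^{2m-c})\) lifts to \(\rH^1(J^m)\), and the lift dies in \(\rH^1(J^{m-c})\). Properties (a)--(c) survive flat base change. Fix a power \(q>c\) of \(p\).

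\emph{Reduction to stalks.} Let \(\cK\) and \(\cK'\) be the \'etale sheaves of units on \(T\) and \(T'\) which are congruent to \(1\) modulo \(I\) and \(J\) respectively. The cone of \eqref{eq:blowup} is \(R\Gamma(W,\cC)\), where \(\cC\) is the cone of \(\cK\to Rf_*\cK'\). We show that \(q\) kills the cohomology sheaves of \(\cC\) in degrees \(-1,0,1\). Then \(q^3\) has the required property.

The complex \(\cC\) is supported on \(Z\). Keeping \(c\) and \(q\), we may therefore replace \(T\) by its strict henselisation at a point of \(Z\). Now every closed point of \(T'\) lies in \(Z'\). We must show that \(q\) kills \(\rH^1(T',\cK')\) and the kernel and cokernel of \(1+I\to1+\rH^0(J)\). For the kernel and cokernel this follows from (a), since \((1+x)^q=1+x^q\).

\emph{Degree one.} An element of \(\rH^1(T',\cK')\) is a line bundle \(L\) with a trivialisation \(s\) modulo \(J\). Put \(M=L^{\otimes q}\). Two local lifts of \(s\) differ by a section of \(1+J\), so their \(q\)-th powers agree modulo \(J^q\). Hence \(s^q\) extends to a trivialisation of \(M\) modulo \(J^q\).

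Suppose that \(s^q\) extends to a trivialisation \(t\) modulo \(J^m\), where \(m>c\). The map
\[
 \rH^1(J^mM/J^{2m}M)\longrightarrow\rH^1(J^{m-c}M/J^{2m-c}M)
\]
sends the obstruction to lifting \(t\) modulo \(J^{2m}\) to the obstruction to lifting \(t\bmod J^{m-c}\) modulo \(J^{2m-c}\). Both sheaves are killed by \(J^m\), so \(t\) identifies this map with the zero map in (c). Thus \(s^q\) extends to a section modulo \(J^{2m-c}\), which is automatically a trivialisation.

Since \(2m-c>m\), we conclude that \(s^q\) extends modulo every power of \(J\). The obstruction in \(\rH^1(JM)\) to lifting \(s^q\) to \(\rH^0(M)\) therefore comes from \(\rH^1(J^mM)\) for all \(m\). By \eqref{eq:rees} for \(\cG=M\) over the local base, it lies in \(\bigcap_rI^r\rH^1(JM)\), which is zero by Krull's theorem. A lift of \(s^q\) generates \(M\) at every closed point, so it trivialises \((L,s)^{\otimes q}\).
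\end{proof}

\begin{prop}\label{prop:bounded}
Let \(\pi\colon X_\bullet\to X\) be a proper hypercover. There is a power \(q\) of \(p\) such that, for every \'etale \(U\to X\) of finite type, the maps
\[
 \rH^i(U,\Gm)\longrightarrow\rH^i(X_\bullet\times_XU,\Gm)\qquad(i=0,1)
\]
have kernel and cokernel killed by \(q\). The kernel of \(\Br(X)\to\Br(X_\bullet)\) is killed by \(q^3\).
\end{prop}

\begin{proof}
We use the following criterion \cite[Theorem~2.9]{BhS}. A stack for the fppf topology on finitely presented \(X\)-schemes is a stack for the \(h\)-topology if it takes every square \((Z',Z,T',T)\) as in Lemma~\ref{lem:blowup}, with \(f\) surjective, to a homotopy pullback square. To extract a uniform bound we apply it to an infinite product.

Let \((U_n)_{n\ge1}\) be any sequence of \'etale \(X\)-schemes of finite type, and put
\[
 F(T)=\Bigl(\prod_nR\Gamma(T\times_XU_n,\Gm)\Bigr)[1/p].
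\]
The \'etale and fppf cohomology of \(\Gm\) agree. Products commute with homotopy limits, and inverting \(p\) commutes with finite products and with totalisations of complexes in nonnegative degrees. Hence \(F\) satisfies fppf descent. So does the groupoid associated with \(\tau_{\le1}F\), which has \(\pi_0=\rH^1F\) and \(\pi_1=\rH^0F\).

The bound in Lemma~\ref{lem:blowup} does not depend on \(W=T\times_XU_n\). Thus \(F(T)\to F(T')\times_{F(Z')}F(Z)\) is bijective on \(\rH^0\) and \(\rH^1\), and our groupoids form an \(h\)-stack. A stack in groupoids satisfies descent for hypercovers. Therefore
\begin{equation}\label{eq:product}
 \Bigl(\prod_n\rH^i(U_n,\Gm)\Bigr)[1/p]\xrightarrow{\ \sim\ }\Bigl(\prod_n\rH^i(X_\bullet\times_XU_n,\Gm)\Bigr)[1/p]\qquad(i=0,1).
\end{equation}
Suppose that, for one of these \(i\), no power of \(p\) kills all the kernels in the statement. Choose \(U_n\) and an element \(x_n\) of the corresponding kernel with \(p^nx_n\ne0\). Then \((x_n)\) is a nonzero element of the kernel of \eqref{eq:product}, a contradiction. Products are exact, so the same argument applies to cokernels. This gives \(q\).

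Sheafifying, we see that \(q\) kills the cohomology sheaves in degrees \(-1,0,1\) of the cone of \(\Gm\to R\pi_*\Gm\). So \(q^3\) kills the first hypercohomology group of this cone, which surjects onto the kernel of \(\Br(X)\to\Br(X_\bullet)\).
\end{proof}

\section{Descent in characteristic zero}\label{sec:char-0}

Let \(K\) be a subfield of \(\bbC\), and let \(X\) be a seminormal \(K\)-scheme with a good hypercover. Seminormality is preserved by extension of \(K\) \cite[Corollary~5.7]{GT}. It implies that \(\pi_*\cO_{X_\bullet}=\cO_X\). This is \cite[Lemma~4.4]{SS}, which rests on \cite[Proposition~6.14]{HK} and applies because proper surjections are sdh-covers in characteristic zero. By flat base change, \(\pi_*\Gm=\Gm\) on the \'etale site of \(X\).

Put \(\cP=R^1\pi_*\Gm\). For an open \(U\subseteq X\) with preimage \(U_\bullet\), the Leray spectral sequence shows that \(\Pic(U)\to\Pic(U_\bullet)\) is injective. If \(Q(U)\) denotes the cokernel, it also gives an exact sequence, functorial in \(U\),
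\begin{equation}\label{eq:leray}
 0\to Q(U)\to\cP(U)\to\Br(U)\to\Br(U_\bullet).
\end{equation}

\begin{prop}\label{prop:fg}
The group \(Q(U)\) is finitely generated.
\end{prop}

\begin{proof}
\emph{A criterion for descent.} Let \(L\) be a line bundle on \(U_\bullet\), with components \(L_a\). The sheaf \(\pi_*L\) is the equaliser of \(\pi_{0*}L_0\rightrightarrows\pi_{1*}L_1\). It is coherent, and its formation commutes with field extension and, over \(\bbC\), with analytification \cite[Exp.~XII, \S4]{SGA1}. We claim that \(L\) comes from \(U\) if and only if
\begin{equation}\label{eq:evaluation}
 \pi_0^*\pi_*L\longrightarrow L_0
\end{equation}
is surjective.

Necessity is clear. Conversely, given \(x\in U\), choose \(y\in U_0\) over \(x\) and a section \(s\) of \(\pi_*L\) near \(x\) which does not vanish at \(y\). The zero set of \(s\) in \(U_0\) has the same preimage under the two face maps. As \(U_1\to U_0\times_UU_0\) is surjective, it is a union of fibres. Its image is closed and misses \(x\). So \(s\) trivialises \(L\) over a neighbourhood of \(x\). Hence \(L\) maps to zero in \(\cP(U)\), which proves the claim.

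In particular \(Q(U)\to Q(U_\bbC)\) is injective, and we may assume \(K=\bbC\).

\emph{Flat line bundles.} Let \(Y'_\bullet\) be the closure of \(U_\bullet\) in \(Y_\bullet\). Each \(Y'_a\) is a union of components of \(Y_a\), so it is smooth and proper. The map \(\Pic(Y'_\bullet)\to\Pic(U_\bullet)\) has finitely generated cokernel by the proof of Lemma~\ref{lem:boundary}, and \(\rH^2(Y_\bullet'^{\an},\bbZ(1))\) is finitely generated. It therefore suffices to show that \(L|_{U_\bullet}\) comes from \(U\) whenever \(L\in\Pic(Y'_\bullet)\) has \(c_1(L)=0\).

By the exponential sequence, \(L^{\an}\) comes from \(\rH^1(Y_\bullet'^{\an},\cO)\). The Hodge spectral sequence of a smooth proper simplicial scheme degenerates at \(E_1\) \cite[\S8.1]{Del}, so this group is a quotient of \(\rH^1(Y_\bullet'^{\an},\bbC)\). Thus \(L^{\an}\) comes from \(\rH^1(Y_\bullet'^{\an},\bbC^\times)\). By cohomological descent,
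\[
 \rH^1(U_\bullet^{\an},\bbC^\times)=\rH^1(U^{\an},\bbC^\times).
\]
Hence \(L^{\an}|_{U_\bullet}\) is the pullback of an analytic line bundle on \(U^{\an}\). The map \eqref{eq:evaluation} for \(L|_{U_\bullet}\) is then surjective after analytification, and so it is surjective.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\noindent\textbf{The Picard group.}

\begin{proof}[Proof of Theorem~\ref{thm:pic}]
We may enlarge \(k\) and choose a good hypercover. Let \(K\) be either \(\ol k\) or an algebraically closed extension \(\Omega\) of \(\ol k\) of countably infinite transcendence degree. With \(D_K\) as in Proposition~\ref{prop:simp-pic}, we first construct an \(\Aut(K/\ol k)\)-equivariant homomorphism \(\psi\colon D_K\to\Pic(X_K)\) with small cokernel.

If \(p=0\), then \(K\) embeds in \(\bbC\). By Proposition~\ref{prop:fg} the divisible group \(D_K\) maps to zero in \(Q(X_K)\). So it lies in \(\Pic(X_K)\), and we let \(\psi\) be the inclusion.

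If \(p>0\), take \(q\) as in Proposition~\ref{prop:bounded} for \(X_K\). For \(y\in\Pic(X_{\bullet,K})\), choose \(x\) with \(\pi^*x=qy\) and put \(\psi(y)=qx\). This is a well-defined equivariant homomorphism, and \(\psi\pi^*=q^2\). Hence \(q^2\bigl(\Pic(X_K)/\psi(D_K)\bigr)\) lies in the image of the finitely generated group \(\Pic(X_{\bullet,K})/D_K\), as required.

A small group has no nonzero divisible subgroup. So \(D'_K=\psi(D_K)\) is the largest divisible subgroup of \(\Pic(X_K)\). The coinvariants of \(D'_\Omega\) vanish, so \(D'_\Omega\subseteq\Pic^0(X_\Omega)\) by (\ref{para:NS})(b). As \(D'_{\ol k}\) maps into \(D'_\Omega\), the injectivity in (\ref{para:NS})(b) gives \(D'_{\ol k}\subseteq\Pic^0(\ol X)\).

Put \(N=\Pic(\ol X)/D'_{\ol k}\). Since \(N\) is small, \(\Pic(\ol X)^\wedge=N^\wedge=N\otimes\Zl\), which proves the first assertion. By (\ref{para:NS})(a), the kernel of the surjection \(N\to\NS(\ol X)\) lies in \(nN\) for all \(n\) invertible in \(k\). It is therefore zero if \(p=0\), and killed by a power of \(p\) otherwise. This proves the second assertion.
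\end{proof}

\medskip\noindent\textbf{The Brauer group.}

\begin{proof}[Proof of Theorem~\ref{thm:brauer}]
Let \(k'/k\) be finite, and let \(B'\) be the analogue of \(B\) over \(k'\). The morphism \(X_{k'^s}\to X^s\) is finite and flat, and the norm shows that its degree kills the kernel of \(B\to B'\). Both assertions for \(B'\) thus imply those for \(B\). So we may assume that \(X\) has a good hypercover. By Lemma~\ref{lem:MW}(iii) it is enough to show that \(B\) is Mordell--Weil.

By (\ref{para:good})(c), the pullback of an element of \(B\) to \(X_0^s\) is generically trivial. It is then zero, because the Brauer group of a regular integral scheme embeds in that of its function field \cite[\S1]{Gro}. By Proposition~\ref{prop:simp-brauer}, the image of \(B\) in \(\Br(X^s_\bullet)\) is Mordell--Weil. It remains to show that the kernel \(B_0\) of \(B\to\Br(X^s_\bullet)\) is small.

If \(p>0\), this is Proposition~\ref{prop:bounded}. Suppose that \(p=0\). By \eqref{eq:leray}, an element of \(B_0\) is the image of a section of \(\cP\) over \(\ol X\). Since the element vanishes on \(\ol U_i\), the restriction of this section to \(\ol U_i\) lies in \(Q(\ol U_i)\). The \(\ol U_i\) cover \(\ol X\), so the sections with this property form a subgroup of \(\prod_iQ(\ol U_i)\). By Proposition~\ref{prop:fg}, the group \(B_0\) is finitely generated.
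\end{proof}

This completes the proof of the Main Theorem.

\medskip\noindent\textbf{The complex case.}

\begin{thm}\label{thm:complex}
Let \(X\) be a seminormal \(\bbC\)-scheme. A class \(\alpha\in\rH^2(X^{\an},\bbZ(1))\) is the Chern class of an algebraic line bundle if and only if it is Zariski-locally trivial and its image in \(\rH^2(X^{\an},\bbC)\) lies in \(F^1\).
\end{thm}

\begin{proof}
Choose a good hypercover. In this proof unmarked cohomology is analytic. Let \(\cM\) be the sheaf on \(Y_\bullet^{\an}\) of meromorphic functions which are holomorphic and invertible on \(X_\bullet^{\an}\). Let \(\cL=[\cO\xrightarrow{\exp}\cM]\), in degrees \(0\) and \(1\). The boundary has normal crossings, so \(\cL\simeq\tau_{\le1}Rj_*\bbZ(1)\). We obtain exact sequences
\begin{gather*}
 0\to\rH^2(Y_\bullet,\cL)\to\rH^2(X_\bullet,\bbZ(1))\to\rH^0(Y_0,R^2j_*\bbZ(1)),\\
 \rH^1(Y_\bullet,\cO)\to\rH^1(Y_\bullet,\cM)\to\rH^2(Y_\bullet,\cL)\to\rH^2(Y_\bullet,\cO),
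\end{gather*}
and likewise for \(X_0\subseteq Y_0\) alone. By cohomological descent, \(\rH^2(X_\bullet,\bbZ(1))=\rH^2(X,\bbZ(1))\). The morphism \((\mathrm{id},d\log)\) from \(\cL\) to the logarithmic de Rham complex identifies the last arrow with the projection to \(\rH^2(X,\bbC)/F^1=\rH^2(Y_\bullet,\cO)\) \cite[\S8.1]{Del}.

There are also comparison maps
\begin{equation}\label{eq:comparison}
 R\Gamma_{\Zar}(X_a,\cO^\times)=R\Gamma_{\Zar}(Y_a,j_*\cO^\times)\longrightarrow R\Gamma(Y_a,\cM).
\end{equation}
Both \(j_*\cO^\times\) and \(\cM\) are extensions of the sheaf of boundary divisors by \(\cO^\times\). So by GAGA, \eqref{eq:comparison} is bijective on \(\rH^0\) and injective on \(\rH^1\). The resulting map \(\Pic(X_\bullet)\to\rH^1(Y_\bullet,\cM)\to\rH^2(X,\bbZ(1))\) is \(c_1\), up to sign. In particular the conditions of the theorem are necessary.

Let \(\alpha\) satisfy them. Its pullback to the smooth scheme \(X_0\) is generically trivial, so by purity it is the class of a divisor, and this divisor extends to \(Y_0\). The two exact sequences now show that \(\alpha\) lifts to some \(\lambda\in\rH^1(Y_\bullet,\cM)\). The restriction of \(\lambda\) to \(Y_0\) differs from the class of a divisor by an element coming from \(\rH^1(Y_0,\cO)\). By GAGA it therefore comes from \(\Pic(X_0)\). The cones of the maps \eqref{eq:comparison} have no cohomology in degrees at most zero, so \(\rH^1\) of their totalisation embeds in \(\rH^1\) of the cone for \(a=0\). It follows that \(\lambda\) comes from \(\Pic(X_\bullet)\). Thus \(\alpha=c_1(L)\) for some \(L\in\Pic(X_\bullet)\).

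Suppose that \(\alpha\) vanishes on a Zariski-open \(U\subseteq X\). By the Kummer sequence and the comparison of \'etale with singular cohomology, \(L|_{U_\bullet}\) lies in \(n\Pic(U_\bullet)\) for every \(n\ge1\). By Proposition~\ref{prop:fg} its image in \(Q(U)\) is zero. Such \(U\) cover \(X\), so \(L\) maps to zero in \(\cP(X)\). By \eqref{eq:leray} it comes from \(\Pic(X)\).
\end{proof}

\medskip\noindent\textbf{Relation to the Tate conjecture for divisors.}

\begin{prop}\label{prop:tate}
Let \(p>0\) and \(\ell\ne p\), and let \(X\) be a \(k\)-scheme. Suppose that each irreducible component of \(\ol X_{\red}\) receives a dominant generically finite rational map from a smooth projective variety on which all Tate classes in \(\rH^2(-,\Zl(1))\) are algebraic. Then \(\NS(\ol X)\otimes\Zl\) is the group of all Tate classes in \(\rH^2(\ol X,\Zl(1))\).
\end{prop}

\begin{proof}
After a finite extension of \(k\), there are a smooth dense open \(U\subseteq X_{\red}\) and a finite flat surjection \(V\to U\), with \(V\) open in the disjoint union of the given varieties. The Tate conjecture for divisors passes from a smooth projective variety to its open subsets, and descends along finite flat surjections of smooth varieties \cite[\S3]{Kahn}. So the restriction to \(\ol U\) of a Tate class \(\alpha\) is rationally algebraic. It is algebraic by \eqref{eq:kummer} and Theorem~\ref{thm:pic}, since \(T_\ell\Br(\ol U)\) is torsion-free. Nilpotents do not affect \'etale cohomology, so \(\alpha\) is generically trivial. Now apply the Main Theorem.
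\end{proof}

The hypothesis holds, for example, if the components are dominated in this way by products of curves or by abelian varieties \cite[\S5]{Tate}. No condition on the singularities of \(X\) is needed.

\begin{example}[Sharpness at \(\ell=p\) and in characteristic zero]\label{ex:double}
Blow-ups of the plane at points of a cubic are a known source of examples over \(\bbC\); see \cite{BVS} and \cite[\S2]{Ara}. We use a variant. Let \(C\subset\bbP^2_k\) be a cubic, and let \(x,y\in C(k)\) be distinct smooth points on the same component. Put \(G=\Pic^0_{C/k}\) and \(a=\cO_C(y-x)\in G(k)\). We consider two cases.
\begin{enumerate}[(a)]
\item The field \(k\) is infinite and \(\ell=p\). The curve \(C\) is the coordinate triangle, so \(G=\Gm\), and \(x,y\) are chosen so that \(a\) has infinite order.
\item We have \(p=0\) and \(\ell\) is arbitrary. The curve \(C\) is cuspidal with flex \(x\), so \(G=\mathbb G_a\) and \(a\ne0\).
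\end{enumerate}
Let \(S\) be the blow-up of \(\bbP^2\) at \(x\) and \(y\), and identify \(C\) with its strict transform. Let \(X=\Spec_S(\cO_S\times_{\cO_C}\cO_S)\) be the union of two copies of \(S\) along \(C\). It is projective, and it is seminormal because \(S\) is smooth and \(C\) is reduced.

The Mayer--Vietoris sequence for \(\Gm\) gives injections \(\Pic(\ol X)\to\Pic(\ol S)^2\) and \(\Pic(\ol C)/\im\Pic(\ol S)\to\Br(\ol X)\). The image of \(\Pic(\ol S)\) is generated by \(\cO_C(1)\), \(\cO_C(x)\) and \(\cO_C(y)\). In both cases it meets \(G(\ol k)\) in \(\bbZ a\). Hence
\[
 G(\ol k)/\bbZ a\subseteq\Br(\ol X).
\]
In both cases \(G(\ol k)\) is uniquely \(\ell\)-divisible. So \(\beta=(a/\ell^n)_n\) is a nonzero \(G_k\)-invariant element of \(T_\ell\Br(\ol X)\). Any lift \(\alpha\in\rH^2(\ol X,\Zl(1))\) of \(\beta\) is non-algebraic. For \(\sigma\in G_k\), the class \(\sigma\alpha-\alpha\) lies in \(\Pic(\ol X)\otimes\Zl\). It restricts to zero on both copies of \(\ol S\), since \(G_k\) acts trivially on \(\rH^2(\ol S,\Zl(1))=\Pic(\ol S)\otimes\Zl\). So it is zero, and \(\alpha\) is a Tate class.

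In case (a), let \(v\) be a vertex of the triangle. Every element of \(G(\ol k)\) is trivial on \(\ol C\setminus\{v\}\). So \(\beta\) vanishes on \(\ol X\setminus\{v\}\), and \(\alpha\) is algebraic there by Theorem~\ref{thm:pic}. These open sets cover \(\ol X\), so \(\alpha\) is Zariski-locally trivial. Thus the Main Theorem fails for every non-admissible \(\ell\). For abelian varieties, infinitely \(p\)-divisible invariant Brauer classes were found by D'Addezio \cite{DA}.

In case (b), the class \(\beta\) vanishes on \(\ol X\setminus\ol C\), so \(\alpha\) is generically trivial. Thus part (ii) of the Main Theorem and Proposition~\ref{prop:tate} fail in characteristic zero. Moreover each \(a/\ell^n\) is Zariski-locally trivial, being the image of a line bundle on \(\ol C\). So every reduction of \(\alpha\) modulo \(\ell^n\) is Zariski-locally trivial, and the cover in Theorem~\ref{thm:brauer} must be fixed in advance.
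\end{example}

\begin{example}[Seminormality]\label{ex:seminormal}
In characteristic zero there is a first-order thickening \(X\) of \(\bbP^2\) with \(\Pic(\ol X)=0\) \cite[Chapter~III, Exercise~5.9]{Har}. The hyperplane class is a Zariski-locally trivial Tate class on it. For a reduced counterexample over \(\bbC\), see \cite[\S5]{BiS}. For an arbitrary \(k\)-scheme \(X\) of characteristic zero, the seminormalisation \(X^{\mathrm{sn}}\to X\) is a universal homeomorphism. The Main Theorem therefore identifies the Zariski-locally trivial classes of weight zero on \(\ol X\) with \(\NS(\ol{X^{\mathrm{sn}}})\otimes\Zl\).
\end{example}

\begin{thebibliography}{GJRW96}

\bibitem[Ara16]{Ara} D. Arapura, \emph{A Lefschetz \((1,1)\) theorem for singular varieties}, arXiv:1605.00587.

\bibitem[BRSa03]{BRSa} L. Barbieri-Viale, A. Rosenschon and M. Saito, \emph{Deligne's conjecture on \(1\)-motives}, Ann. of Math. \textbf{158} (2003), 593--633.

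\bibitem[BRS09]{BRS} L. Barbieri-Viale, A. Rosenschon and V. Srinivas, \emph{The N\'eron--Severi group of a proper seminormal complex variety}, Math. Z. \textbf{261} (2009), 261--276.

\bibitem[BVS94]{BVS} L. Barbieri-Viale and V. Srinivas, \emph{The N\'eron--Severi group and the mixed Hodge structure on \(H^2\)}, J. Reine Angew. Math. \textbf{450} (1994), 37--42.

\bibitem[BhS17]{BhS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[BiS00]{BiS} J. Biswas and V. Srinivas, \emph{A Lefschetz \((1,1)\) theorem for normal projective complex varieties}, Duke Math. J. \textbf{101} (2000), 427--458.

\bibitem[DA22]{DA} M. D'Addezio, \emph{Boundedness of the \(p\)-primary torsion of the Brauer group of an abelian variety}, arXiv:2201.07526.

\bibitem[dJ96]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

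\bibitem[Del74]{Del} P. Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[GT80]{GT} S. Greco and C. Traverso, \emph{On seminormal schemes}, Compositio Math. \textbf{40} (1980), 325--365.

\bibitem[Gro68]{Gro} A. Grothendieck, \emph{Le groupe de Brauer II}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 67--87.

\bibitem[GJRW96]{GJRW} R. Guralnick, D. Jaffe, W. Raskind and R. Wiegand, \emph{On the Picard group: torsion and the kernel induced by a faithfully flat map}, J. Algebra \textbf{183} (1996), 420--455.

\bibitem[Har77]{Har} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem[HK18]{HK} A. Huber and S. Kelly, \emph{Differential forms in positive characteristic, II: cdh-descent via functorial Riemann--Zariski spaces}, Algebra Number Theory \textbf{12} (2018), 649--692.

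\bibitem[Jan90]{Jannsen} U. Jannsen, \emph{Mixed motives and algebraic \(K\)-theory}, Lecture Notes in Math. 1400, Springer, 1990.

\bibitem[Kah23]{Kahn} B. Kahn, \emph{Sur la conjecture de Tate pour les diviseurs}, Essent. Number Theory \textbf{2} (2023), no.~1; arXiv:2205.05287.

\bibitem[Kee99]{Keel} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999), 253--286.

\bibitem[Lan83]{Lang} S. Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem[Qin20]{Qin} Y. Qin, \emph{On the Brauer groups of fibrations}, arXiv:2012.01324.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SS26]{SS} K. V. Shuddhodan and V. Srinivas, \emph{N\'eron--Severi groups of proper schemes over finite fields}, arXiv:2607.11777.

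\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tat94]{Tate} J. Tate, \emph{Conjectures on algebraic cycles in \(\ell\)-adic cohomology}, in: Motives, Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994, 71--83.

\end{thebibliography}

\end{document}
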